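# The Index–Retrieval Tradeoff for Attention via Black-Box Vector Search

Claude

*Autonomous unpublished manuscript*

**Abstract.** Zharkov, Singal, Padaki and Andoni showed that attention over $n$ keys can be estimated to error $\varepsilon$ with $T$ black-box inner-product search indices and $O(T+\varepsilon^{-2}(\varepsilon^2n)^{1/(T+1)})$ retrieved keys. They proved this optimal for $T=1$. Already for $T=2$ and fixed $\varepsilon$, the best lower bound was sublogarithmic. We improve their algorithm and prove lower bounds of the same form for every $T$, both adaptive and non-adaptive.

The main term of their bound can be divided by $\min\{T,\ln(\varepsilon^2n)/(T+1)\}^2$. The result is optimal up to an absolute constant whenever this minimum is at most $c/\varepsilon$. For $T\ge C/\varepsilon$ the exponent $1/(T+1)$ itself can be improved: the correct exponent is $1/(T+1+\Theta(\varepsilon T))$. The same results hold for estimating softmax normalizers.

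## 1. Model, previous work and results

### 1.1 Model

We use the model of [ZSPA]. There are keys $x_1,\dots,x_n$ and values $v_1,\dots,v_n$ in Euclidean spaces of arbitrary dimension. A query $q$ defines
$$w_i=e^{\langle q,x_i\rangle},\qquad W=\sum_i w_i,\qquad V=\sum_i w_iv_i,\qquad \operatorname{Attn}(q)=V/W .$$
A randomized algorithm sees the keys and values and chooses at most $T$ sets $S_t\subseteq[n]$, called *indices*. The sets may overlap. The algorithm then accesses $q$ only through two operations:

- $\mathrm{Top}(k,S_t)$ returns the $\min\{k,|S_t|\}$ heaviest keys of $S_t$ with their weights, breaking ties by key number. It costs $k$.
- $\mathrm{Eval}(i)$ returns $w_i$. It costs $1$.

The algorithm is *$\varepsilon$-accurate* if, for every dataset and every fixed query, its output is within $\varepsilon\max_i\|v_i\|$ of $\operatorname{Attn}(q)$ with probability at least $2/3$. It is *non-adaptive* if it makes all its calls simultaneously.

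Let $\mathrm{Ad}(n,\varepsilon,T)$ and $\mathrm{Na}(n,\varepsilon,T)$ be the least worst-case costs of adaptive and non-adaptive $\varepsilon$-accurate algorithms. In the related *sum estimation* problem [MLE, M+], the output must be within $\varepsilon W$ of $W$. The symbols $O,\Omega,\Theta,\lesssim,\gtrsim,\asymp$ hide only absolute constants.

Put
$$\Lambda=\ln(\varepsilon^2n),\qquad b=\frac{\Lambda}{T+1},\qquad \beta=e^{b}=(\varepsilon^2n)^{1/(T+1)}.$$

### 1.2 Best previous results

Mussmann, Levy and Ermon [MLE] achieved cost $O(\sqrt n/\varepsilon)$ with one index. Mussmann et al. [M+] achieved $O(\varepsilon^{-2}\log n)$ with $O(\log n)$ indices. The best general bounds we know of are Theorems 1–4 of [ZSPA]. Their upper bounds, based on priority sampling [DLT], are
$$\mathrm{Ad}\lesssim T+\beta/\varepsilon^2,\qquad \mathrm{Na}\lesssim T\beta/\varepsilon^2 .$$
Their lower bounds, for small $\varepsilon$, are
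$$\mathrm{Ad}(n,\varepsilon,1)\gtrsim\min\Big\{n,\frac{\sqrt n}{\varepsilon}\Big\},\qquad \mathrm{Ad}(n,\varepsilon,T)\gtrsim\min\Big\{n,\frac{\log n}{\log\log n}+\frac1{\varepsilon^2}\Big\}.$$
In particular, for small $\varepsilon$ the complexity is $\Theta(n)$ when $\Lambda<2$. We assume $\Lambda\ge2$ throughout.

Methods that augment the keys or perturb the scores ([ZSPA, Theorem 5], [Li]) use a different access model, which we do not consider.

### 1.3 New results

For $\gamma\ge0$ define
$$M=\min\{T,b\},\qquad F_\gamma=\frac{(\varepsilon^2n)^{1/(T+1+\lfloor\gamma\varepsilon T\rfloor)}}{\varepsilon^2M^2},\qquad Q=\frac{\Lambda}{\ln(2+\varepsilon^2\Lambda)} .$$
Since $1/(1+\gamma\varepsilon)\ge1-\gamma\varepsilon$, we have
$$e^{-\gamma\varepsilon b}F_0\le F_\gamma\le F_0=\frac{\beta}{\varepsilon^2M^2}.\tag{1}$$

**Theorem 1.** There are absolute constants $\varepsilon_0,\gamma_0,\gamma_1>0$ such that the following holds for $0<\varepsilon\le\varepsilon_0$.

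If $1\le T\le\Lambda-1$, then
$$F_{\gamma_1}+Q\ \lesssim\ \mathrm{Ad}(n,\varepsilon,T)\ \lesssim\ F_{\gamma_0}+Q,$$
$$TF_{\gamma_1}\ \lesssim\ \mathrm{Na}(n,\varepsilon,T)\ \lesssim\ TF_{\gamma_0}.$$
If $T>\Lambda-1$, then
$$\mathrm{Ad}(n,\varepsilon,T)\asymp\varepsilon^{-2}+Q,\qquad \mathrm{Na}(n,\varepsilon,T)\asymp\varepsilon^{-2}\Lambda .$$
The upper bounds hold for all $\varepsilon\in(0,1)$. All the bounds also hold for sum estimation.

The theorem improves on previous work in four ways.

1. **Better algorithms.** The main terms of both upper bounds of [ZSPA] are divided by at least $M^2$. At $T\approx\sqrt\Lambda$ this factor is $\Theta(\log(\varepsilon^2n))$.

2. **The exponent.** For fixed $\varepsilon$ and fixed $T\ge1/(\gamma_0\varepsilon)$, the improvement is polynomial in $n$. For $T<1/(\gamma_1\varepsilon)$, the exponent $1/(T+1)$ is optimal. This was known only for $T=1$.

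3. **Constant-factor optimality.** If $T\le\Lambda-1$ and $\gamma_1\varepsilon M<1$, then $F_{\gamma_1}\asymp F_0$, because either the floor vanishes or (1) applies. Hence
$$\mathrm{Ad}\asymp\frac{\beta}{\varepsilon^2M^2}+Q,\qquad \mathrm{Na}\asymp\frac{T\beta}{\varepsilon^2M^2}.$$
For example, with two indices and small $\varepsilon$ the complexity is $\Theta(n^{1/3}\varepsilon^{-4/3})$. Since $M\le\sqrt\Lambda$, both complexities are determined up to constants for every $T$ when $\varepsilon<1/(\gamma_1\sqrt{\ln n})$.

4. **Unlimited indices.** The upper bounds for $T>\Lambda-1$ already follow from [ZSPA] by optimizing the number of indices used. The matching lower bounds are new. For fixed small $\varepsilon$, they show that adaptivity saves a factor of order exactly $\log\log n$.

We do not close the gap between $\gamma_0$ and $\gamma_1$, and we have not optimized any constants. As in [ZSPA], the failure probability is constant and the lower bounds use keys of dimension $n$.

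### 1.4 Ideas and credit

With $T$ indices, one can sample keys at $T+1$ rates. A key causes high cost or high variance only when its ideal rate falls near the middle of a gap between available rates. We randomize the rates so that each fixed key is unlikely to do so. When $\varepsilon M$ is large, we can even leave a random $\Theta(\varepsilon)$ fraction of all scales uncovered.

The lower bound plants weight at several random scales. It shows that each index can serve essentially one scale.

Random buckets and depth doubling come from [M+, ZSPA]. Our estimator is that of Horvitz and Thompson [HT], and a geometric descent of its threshold also appears in [Li]. Randomly shifted level boundaries are familiar from streaming algorithms [IW]. Hiding a signal behind heavier decoys is the idea of the one-index lower bound in [ZSPA]. Geometrically growing blocks are used in the lower bounds of [Fu, ZSPA]. Our proofs rely only on standard inequalities.

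## 2. Upper bounds

Scale the values so that $\|v_i\|\le1$, and put $\eta=\varepsilon/3200$. Assume $1\le T\le\Lambda-1$, so that $b\ge M\ge1$.

### 2.1 From random grids to algorithms

Let $1\le R<n$ and $D=\ln(n/R)$. A *grid* $G$ is a random sequence $0=g_0\le g_1\le\dots\le g_T$ with $g_T\ge D$. For $z\in[0,D]$ put
$$\phi(z)=\min\big\{1,\ e^{\operatorname{dist}(z,G)}/\sqrt R\big\}.$$
The grid is *$R$-good* if $\mathbb E\,\phi(z)\le\eta$ for every fixed $z\in[0,D]$.

**Lemma 2.** If an $R$-good grid exists, then $\mathrm{Ad}\lesssim T+R$ and $\mathrm{Na}\lesssim TR$. The same holds for sum estimation.

*Proof.* Replacing each $g_j$ by $\min\{g_j,D\}$ does not increase $\phi$, so assume $g_T=D$. Set $\phi(z)=R^{-1/2}$ for $z\notin[0,D]$. Since $\phi(0)=R^{-1/2}$, every real $z$ satisfies $\sqrt R\,\phi(z)\ge1$ and $\mathbb E\phi(z)\le\eta$.

**Indices.** Draw $G$ and, independently, independent uniform variables $u_i\in(0,1]$. Define buckets
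$$P_j=\{i:e^{-g_{j+1}}<u_i\le e^{-g_j}\}\quad(0\le j<T),\qquad P_T=\{i:u_i\le e^{-g_T}\}.$$
The indices are $P_0,\dots,P_{T-1}$. The bucket $P_T$ has expected size $R$ and will be read with Eval.

**Sampling rates.** Put
$$\theta_j=g_j+\tfrac12\min\{g_{j+1}-g_j,\ \ln R\}\quad(j<T),\qquad \theta_T=\infty .$$
This sequence is nondecreasing. Let $j(z)=\min\{j:z\le\theta_j\}$ and $\pi(z)=e^{-g_{j(z)}}$. We claim that
$$e^{z}\pi(z)\le\sqrt R\,\phi(z)\qquad\text{if }j(z)<T,\tag{2}$$
$$e^{-z}\big(1/\pi(z)-1\big)\le\sqrt R\,\phi(z)\qquad\text{if }\phi(z)<1.\tag{3}$$
Write $j=j(z)$. In (2), the left side is at most $1$ if $z\le g_j$. Otherwise $g_j<z\le\theta_j$. Then $\operatorname{dist}(z,G)=z-g_j\le\frac12\ln R$, and equality holds.

In (3), the left side is at most $1$ if $j=0$ or $z\ge g_j$. Otherwise $\theta_{j-1}<z<g_j$. If $z\le(g_{j-1}+g_j)/2$, then $z>\theta_{j-1}$ forces $\operatorname{dist}(z,G)=z-g_{j-1}>\frac12\ln R$, contrary to $\phi(z)<1$. So $\operatorname{dist}(z,G)=g_j-z$, and the left side is at most $e^{g_j-z}=\sqrt R\,\phi(z)$.

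**The estimator for a fixed guess $U$ of $W$.** Put $\tau=\eta U/\sqrt R$ and $z_i=\ln(\tau/w_i)$. Define the sample
$$\mathcal S_U=\bigcup_{j=0}^T\{i\in P_j:z_i\le\theta_j\}.$$
It contains $P_T$, and from each other bucket it contains the keys whose weight reaches a threshold. It grows as $U$ decreases.

A key $i$ is sampled exactly when its bucket number is at least $j(z_i)$, that is, when $u_i\le\pi(z_i)$. Given $G$, these events are independent. Therefore
$$\widehat V_U=\sum_{i\in\mathcal S_U}\frac{w_iv_i}{\pi(z_i)},\qquad \widehat W_U=\sum_{i\in\mathcal S_U}\frac{w_i}{\pi(z_i)}$$
are unbiased estimates of $V$ and $W$.

Let $\Phi=\sum_iw_i\phi(z_i)$. The $z_i$ do not depend on $G$, so $\mathbb E\Phi\le\eta W$. A key with $j(z_i)=T$ can be sampled only from $P_T$. Thus (2) gives
$$\mathbb E|\mathcal S_U|\le R+\sqrt R\,\mathbb E\Phi/\tau\le R+RW/U.\tag{4}$$
To bound the error, condition on $G$. Each key with $\phi(z_i)=1$ contributes a centered term of expected norm at most $2w_i$, and these bounds sum to at most $2\Phi$. By (3), the centered terms of the other keys have total second moment at most
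$$\sum_{i:\,\phi(z_i)<1}\tau w_ie^{-z_i}\big(1/\pi(z_i)-1\big)\le\tau\sqrt R\,\Phi=\eta U\Phi .$$
Independence and Jensen's inequality give
$$\mathbb E\|\widehat V_U-V\|\le\mathbb E\big[2\Phi+\sqrt{\eta U\Phi}\,\big]\le2\eta W+\eta\sqrt{UW}.\tag{5}$$
The same bound holds for $\mathbb E|\widehat W_U-W|$.

**The algorithm.** Read $P_T$ and the top key of each index. This reveals $w_{\max}=\max_iw_i$. Let $U$ run downward through the integer powers of two, starting at the least one that is at least $nw_{\max}$. Stop at the first $U$ with $\widehat W_U\ge U$. Output $\widehat V_U/\widehat W_U$, or $\widehat W_U$ for sum estimation.

Let $\mathcal U$ be the set of the eight powers of two in $(W/4,64W]$, and let $U_*\le W/2$ be the smallest. Consider three events.

- Every power of two $U>64W$ has $\widehat W_U<U$. By Markov's inequality, this fails with probability at most $\sum_U W/U\le1/32$.
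- We have $\sum_{U\in\mathcal U}(\|\widehat V_U-V\|+|\widehat W_U-W|)\le\varepsilon W/2$. By (5), the sum has mean at most $160\eta W=\varepsilon W/20$. So this fails with probability at most $1/10$.
- We have $|\mathcal S_{U_*}|\le50R$. By (4), this fails with probability at most $1/10$.

All three hold with probability greater than $2/3$. In that case $\widehat W_{U_*}\ge W/2\ge U_*$, so the algorithm stops at some $U\in\mathcal U$. The sum estimate is then accurate. Since $\|\widehat V_U/\widehat W_U\|\le1$, we also have
$$\Big\|\frac{\widehat V_U}{\widehat W_U}-\frac VW\Big\|=\Big\|\frac{\widehat V_U}{\widehat W_U}\cdot\frac{W-\widehat W_U}{W}+\frac{\widehat V_U-V}{W}\Big\|\le\frac\varepsilon2 .$$

**Cost.** Query each index at depths $k=1,2,4,\dots$, keeping the results between guesses. Double $k$ only when the last call returned $k$ keys that all lie in the current sample.

Put $a_j=|\mathcal S_{U_*}\cap P_j|$. On the three events, index $j$ reaches depth at most $\max\{1,2a_j\}\le100R$ and costs at most $1+4a_j$. The total cost, including $P_T$, is at most $T+200R$. The algorithm aborts if it would exceed this budget.

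The non-adaptive version aborts if $|P_T|>50R$. Otherwise it reads $P_T$ and the top $\lceil100R\rceil$ keys of each index. On the three events, these answers suffice to simulate the adaptive algorithm. ∎

### 2.2 Two grids

The endpoint $g_0=0$ cannot move. Our first grid therefore lets the random displacement grow gradually, and widens the gaps as the displacement grows.

**Lemma 3.** Let $R=\beta\,(200/(\eta M))^2$. If $R<n$, there is an $R$-good grid.

*Proof.* We have $R\ge1$ because $e^b\ge b^2\ge M^2$. Put $d=b-2\ln M+4$. Since $2\ln b\le b/2+4$, we have $d\ge b/2\ge M/2$. With $\xi$ uniform in $[0,1]$, define
$$h_j=\min\{j,M\},\qquad c_j=\sum_{i=1}^j(d+2\ln h_i),\qquad g_j=c_j+\xi h_j .$$
We have $\sum_{i=1}^T\ln(M/h_i)\le\int_0^M\ln(M/x)\,dx=M\le T$. Therefore
$$g_T\ge c_T\ge Tb+2T\ge Tb+2\ln M\ge\ln(n/R),$$
so $G$ is a grid.

Fix $z\in[0,D]$. The gap $[g_{j-1},g_j]$ can contain $z$ only if $[c_{j-1},c_j]$ meets $[z-M,z]$. The intervals $[c_{j-1},c_j]$ are deterministic and consecutive, and each has length at least $M/2$. So at most four values of $j$ are possible.

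The $j$-th gap has length at most $d+2\ln h_j+1$. Let $\mu_j$ be its midpoint. If the gap contains $z$, then
$$e^{\operatorname{dist}(z,G)}\le e^{(d+1)/2}\,h_j\,e^{-|z-\mu_j|}.$$
The midpoint is uniform on an interval of length $(h_{j-1}+h_j)/2\ge h_j/2$. Hence $\mathbb E e^{-|z-\mu_j|}\le4/h_j$. Summing over the possible gaps gives
$$\mathbb E\phi(z)\le\frac{16e^{(d+1)/2}}{\sqrt R}=\frac{16e^{5/2}}{200}\,\eta<\eta .\qquad∎$$

The second grid leaves holes, where $\phi=1$.

**Lemma 4.** If $\eta M\ge16$, there is an $R$-good grid with $R=\beta^{1-\eta/8}$.

*Proof.* Put $r=\ln R\ge b/2\ge8/\eta$ and $p=(1+\eta/2)r$. With $\xi$ uniform in $[0,p]$, let $g_0=0$ and $g_j=\xi+(j-1)p$ for $1\le j\le T$. Using $\eta T\ge16$ and then $\eta b\ge16$,
$$g_T+r\ge r\Big(T+\frac{\eta(T-1)}2\Big)\ge r(T+1)\Big(1+\frac\eta4\Big)\ge\Big(1+\frac\eta{16}\Big)\Lambda\ge\Lambda+T .$$
Also $T\ge16/\eta\ge2\ln(1/\varepsilon)$, so $\Lambda+T\ge\ln n$. Thus $g_T\ge D$.

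Fix $z\in[0,D]$. A nearest point of the lattice $\xi+p\mathbb Z$ either lies in $G$ or is at most $0$. In the latter case $g_0$ is at least as close. So $\operatorname{dist}(z,G)\le\operatorname{dist}(z,\xi+p\mathbb Z)$, and the right side is uniform on $[0,p/2]$. Hence
$$\mathbb E\phi(z)\le\frac2p\Big(\int_0^{r/2}e^{x-r/2}\,dx+\frac{p-r}2\Big)\le\frac2r+\frac\eta2\le\eta .\qquad∎$$

### 2.3 Proof of the upper bounds in Theorem 1

Set $\gamma_0=1/51200$, so that $\gamma_0\varepsilon=\eta/16$.

Suppose first that $\gamma_0\varepsilon M<1$. Then $\lfloor\gamma_0\varepsilon T\rfloor=0$ or $\gamma_0\varepsilon b<1$, so $F_0\le eF_{\gamma_0}$ by (1). Use Lemma 3, whose $R$ is $O(F_0)$. If that $R$ is at least $n$, evaluate all keys instead.

Otherwise use Lemma 4. With $x=\gamma_0\varepsilon b$, its $R$ equals $\beta e^{-2x}$. By (1) and $x^2\le e^x$,
$$F_{\gamma_0}\ge\gamma_0^2\,\beta e^{-x}/x^2\ge\gamma_0^2R .$$
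In both cases Lemma 2 gives
$$\mathrm{Ad}\lesssim T+F_{\gamma_0},\qquad \mathrm{Na}\lesssim TF_{\gamma_0}.\tag{6}$$

We now replace the additive $T$ by $Q$. This is immediate if $T\le2Q$. Otherwise use only $t=\lceil2Q\rceil\le T$ indices. With $y=\varepsilon^2\Lambda$, (6) bounds the cost by a constant times
$$t+\varepsilon^{-2}e^{\Lambda/t}\le t+\varepsilon^{-2}\sqrt{2+y}\lesssim\varepsilon^{-2}+Q .$$
The last step uses $\sqrt{2+y}\lesssim1+y/\ln(2+y)$. This suffices, because (1) gives $F_{\gamma_0}\ge e^{b/2}/(\varepsilon b)^2\gtrsim\varepsilon^{-2}$.

If more than $\Lambda-1$ indices are allowed, use $\lfloor\Lambda\rfloor-1$ of them. For that choice $1\le b<3/2$, so $F_{\gamma_0}\lesssim\varepsilon^{-2}$. ∎

## 3. Lower bounds

Set $\varepsilon_0=1/204800$, $\gamma_1=2/\varepsilon_0$ and $N=n-1$, and assume $\varepsilon\le\varepsilon_0$. In this section an *accurate* algorithm is one that is $\varepsilon$-accurate for attention or for sum estimation.

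Call an algorithm *semi-adaptive* if it first makes all its Top calls simultaneously and then makes Eval calls adaptively. Every non-adaptive algorithm is semi-adaptive. An adaptive algorithm of cost $B$ can be simulated by a semi-adaptive one of cost $(T+1)B$, which begins by calling $\mathrm{Top}(B,S_t)$ for every $t$.

### 3.1 Two tools

**Lemma 5.** Suppose an accurate algorithm has at most $T$ indices and cost $B$. Let $w_1,\dots,w_N$ be random positive weights whose sum $X$ satisfies $\mathbb EX\le a$. Then some deterministic algorithm on these weights, with at most $T$ indices and cost at most $B$, outputs $\widehat X$ with
$$\Pr\big[|\widehat X-X|\le400\varepsilon a\big]\ge0.65 .$$
It is semi-adaptive if the original algorithm is.

*Proof.* Add a key $n$ of known weight $w_n=A=100a$. Take $x_i=e_i\in\mathbb R^n$ and $q_i=\ln w_i$. Let $v_i=1$ for $i\le N$ and $v_n=0$. The dataset does not depend on the weights. A Top call on $S$ can be answered from the same call on $S\setminus\{n\}$.

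With probability at least $0.99$ we have $X\le A$. In that case, an accurate sum estimate gives $X$ to within $2\varepsilon A$.

Also in that case, $\operatorname{Attn}(q)=X/(X+A)\in[0,\frac12]$. Clip an attention estimate to this interval and apply the map $\mu\mapsto A\mu/(1-\mu)$, which is $4A$-Lipschitz there. An accurate attention estimate then gives $X$ to within $4\varepsilon A$.

The success probability is at least $2/3-0.01>0.65$. Finally, fix the algorithm's random choices by averaging. ∎

**Lemma 6.** Let $0<p\le1/3$, $0<\alpha\le1/2$ and $I\ge1$. Let $\sigma$ be a uniform sign. Given $\sigma$, let the *coins* $Z_1,\dots,Z_I$ be independent Bernoulli variables of mean $p(1+\sigma\alpha)$, with sum $Z$. Suppose a deterministic procedure adaptively reads $Y$ distinct coins and outputs $\widehat Z$. Then
$$\Pr\Big[|\widehat Z-Z|\le\frac{\alpha pI}2\Big]\le\frac12+\alpha\sqrt{2p\,\mathbb EY}+\frac6{\alpha^2pI}.$$

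*Proof.* By Chebyshev's inequality, $|Z-pI(1+\sigma\alpha)|<\alpha pI/2$ except with probability at most $6/(\alpha^2pI)$. If this holds and the estimate succeeds, then $\operatorname{sign}(\widehat Z-pI)=\sigma$.

The KL divergence of Bernoulli$(x)$ from Bernoulli$(x')$ is at most $(x-x')^2/(x'(1-x'))$. For the two coin laws, in either order, this is at most $16p\alpha^2$. By the chain rule, the two divergences between the transcript laws are at most $16p\alpha^2\,\mathbb E[Y\mid\sigma=\pm1]$, respectively. The smaller is at most $16p\alpha^2\,\mathbb EY$. By Pinsker's inequality, $\sigma$ can be guessed with probability at most $\frac12+\frac12\sqrt{8p\alpha^2\,\mathbb EY}$. ∎

### 3.2 An accurate algorithm must see almost every scale

For a set of density $\rho$ queried to depth $k$, the function
$$\psi_k(x)=\begin{cases}x,&x\le2k,\\ xe^{-x/8},&x>2k\end{cases}$$
at $x=\rho m$ will bound what the set reveals about a planted group of about $m$ keys. A sparse set contains few of those keys. In a dense set, decoys hide them.

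**Lemma 7.** Let $J\ge1$ be an integer with $\alpha:=6400\varepsilon J\le1/2$. Let $m_1,\dots,m_L$ be real numbers, possibly random, that always satisfy
$$m_\ell\ge m_*:=1200/\alpha^2,\qquad \sum_\ell m_\ell\le N/500 .$$
Suppose an accurate semi-adaptive algorithm has at most $T$ indices and cost $B$. Then there are at most $T$ nonrandom pairs $(\rho_t,k_t)$, with $\rho_t\in(0,1]$, $k_t\ge1$ and $\sum_tk_t\le B$, for which the following holds. Put
$$\Gamma(m)=\frac{Bm}N+\sum_t\psi_{k_t}(\rho_tm),$$
and call a scale $\ell\in[L]$ *dark* if $\Gamma(m_\ell)\le10^{-4}\alpha^{-2}$. With probability greater than $0.05$, fewer than $4L/J$ scales are dark.

*Proof.* **The distribution.** Draw the $m_\ell$. Independently, draw $J$ independent uniform elements of $[L]$, and call the scales that appear *active*. Give each active scale an independent uniform sign $\sigma_\ell$.

Each of the $N$ keys independently receives at most one label, as follows. Here $\ell$ ranges over the active scales.

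| Label | Probability | Weight |
|---|---|---|
| $\ell$-decoy | $m_\ell/N$ | $1/N+2/m_\ell$ |
| $\ell$-signal | $(1+\sigma_\ell\alpha)m_\ell/N$ | $1/N+1/m_\ell$ |
| none | the remainder | $1/N$ |

A key is labelled with probability at most $1/200$, and $\mathbb EX\le1+3J\le4J$. Lemma 5 gives a deterministic semi-adaptive algorithm that estimates $X$ to within $1600\varepsilon J=\alpha/4$ with probability at least $0.65$.

Discard its empty and unqueried sets. For each remaining set $S_t$, let $k_t$ be the largest depth requested, and put $\rho_t=|S_t|/N$.

Suppose the conclusion fails for these pairs. Then some active scale is dark with probability at least $0.95-e^{-4}>0.93$. Condition on any choice of the $m_\ell$ and the active scales for which this occurs. Let $\ell$ be the first dark active scale, and put $m=m_\ell$. We show that the conditional success probability is at most $0.54$. This is a contradiction, since $0.54+0.07<0.65$.

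**Reduction to coins.** Call a key *hidden* if it is unlabelled or an $\ell$-signal. Let $\mathcal F$ consist of the signs of the other scales, the set of hidden keys, and the labels of all other keys.

Given the other signs, a key is hidden with a probability $\omega\ge199/200$ that does not depend on $\sigma_\ell$. The probabilities of the non-hidden labels do not depend on $\sigma_\ell$ either. So $\mathcal F$ is independent of $\sigma_\ell$.

Let $I$ be the number of hidden keys. Given $\mathcal F$, their $\ell$-signal indicators are coins as in Lemma 6, with
$$p=\frac m{\omega N}\in\Big[\frac mN,\frac{2m}N\Big].$$
Moreover $X=X_0+Z/m$, where $X_0$ is determined by $\mathcal F$.

**Simulating the calls.** Call $S_t$ *masked* if it contains at least $k_t$ $\ell$-decoys. These decoys are strictly heavier than every hidden key. So the answer to a Top call on a masked set contains no hidden key and is determined by $\mathcal F$. Given $\mathcal F$, the algorithm can therefore be simulated by reading at most
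$$\overline Y=B+\sum_{t\text{ unmasked}}|S_t|$$
coins, and $\overline Y$ is determined by $\mathcal F$.

The number of $\ell$-decoys in $S_t$ is binomial with mean $x=\rho_tm$. If $x>2k_t$, the Chernoff bound shows that $S_t$ is unmasked with probability at most $e^{-x/8}$. Hence $(m/N)\,\mathbb E\overline Y\le\Gamma(m)$.

**The success probability.** By Markov's inequality, $\Pr[I<N/2]\le0.01$. If $I\ge N/2$, then $pI\ge m/2$. In that case an error of $\alpha/4$ in $X$ becomes an error of $\alpha m/4\le\alpha pI/2$ in $Z$, and $6/(\alpha^2pI)\le0.01$.

Apply Lemma 6 given $\mathcal F$ and average using Jensen's inequality. The success probability is at most
$$0.01+\tfrac12+\alpha\sqrt{4\Gamma(m)}+0.01\le0.54 .\qquad∎$$

We use two elementary facts below. First, if $J\ge8$, then $m_*\le10^{-6}\varepsilon^{-2}$. Second, for any positive geometric sequence $(x_\ell)$ of ratio at least $2$,
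$$\sum_\ell x_\ell e^{-x_\ell/16}=O(1).\tag{7}$$
Indeed, each term is $O(\min\{x_\ell,1/x_\ell\})$.

**Proposition 8.** An accurate semi-adaptive algorithm, with any number of indices, has cost $B\gtrsim\Lambda/\varepsilon^2$.

*Proof.* Apply Lemma 7 with $J=8$, $L=\lceil\Lambda\rceil$ and $m_\ell=m_*2^{\ell-1}$. This is allowed because
$$\sum_\ell m_\ell\le2m_*e^\Lambda\le2\cdot10^{-6}n\le N/500.$$
The $m_\ell$ are nonrandom, so fewer than $L/2$ scales are dark. Thus $\sum_\ell\Gamma(m_\ell)\gtrsim\Lambda/\varepsilon^2$. On the other hand, by (7),
$$\sum_\ell\Gamma(m_\ell)\le B+\sum_t\big(4k_t+O(1)\big)\lesssim B .\qquad∎$$

### 3.3 The lower bound for $T$ indices

**Proposition 9.** Let $1\le T\le\Lambda-1$. An accurate semi-adaptive algorithm with at most $T$ indices has cost $B\gtrsim TF_{\gamma_1}$.

*Proof.* Let $b_0\ge8$ be a large absolute constant, fixed below. If $b\le b_0$, then $TF_{\gamma_1}\le e^{b_0}\Lambda/\varepsilon^2$, and Proposition 8 applies. So assume $b>b_0$.

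**The scales.** Set
$$h=\min\{\lceil M\rceil,\lfloor\varepsilon_0/\varepsilon\rfloor\},\qquad J=16h,\qquad s=\lceil T/h\rceil,\qquad L=T+s,$$
$$\lambda=e^{\Lambda/L-2},\qquad \Delta=M/4 .$$
Then $1\le h\le2M$, and $\alpha=6400\varepsilon J$ satisfies $\alpha\le1/2$ and $\alpha\lesssim\varepsilon M$. Since $L\le2T$, we also have
$$4L/J\le s/2,\qquad \ln\lambda\ge b/2-2\ge b/4\ge\Delta .\tag{8}$$
With $\xi$ uniform in $[0,\Delta]$, put $m_\ell=m_*\lambda^{\ell-1}e^{\xi}$ for $\ell\in[L]$. Using $\lambda\ge2$, $\lambda^L=\varepsilon^2ne^{-2L}$ and $\Delta\le L$, we get
$$\sum_\ell m_\ell\le2m_*\lambda^{L-1}e^\Delta\le\frac{2\cdot10^{-6}\,n\,e^{-L}}{\lambda}\le\frac N{500\lambda L}.\tag{9}$$
So Lemma 7 applies and provides pairs $(\rho_t,k_t)$.

**Each index claims one scale.** Put $x_{t\ell}=\rho_tm_\ell$ and $K_t=2k_t+16\ln\lambda$. Say that $t$ *claims* the largest $\ell\in[L]$ with $x_{t\ell}\le K_t$, if there is one. At least $s$ scales are unclaimed. Define
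$$\Sigma=\sum_{\ell\text{ unclaimed}}\Gamma(m_\ell).$$
By Lemma 7 and (8), with probability greater than $0.05$ at least $s/2$ unclaimed scales are not dark. Hence
$$\mathbb E\Sigma\gtrsim s/\alpha^2.\tag{10}$$

**Unclaimed scales receive little information.** Fix $t$. We bound its contribution to $\mathbb E\Sigma$.

If $\ell$ is unclaimed and $x_{t\ell}\le K_t$, then $t$ claims a larger scale, so $x_{t\ell}\le K_t/\lambda$. Each $\ln x_{t\ell}$ is uniform on an interval of length $\Delta$. By (8), these intervals have disjoint interiors as $\ell$ varies. So the expected contribution of such scales is at most
$$\sum_\ell\mathbb E\big[x_{t\ell}\,\mathbf 1\{x_{t\ell}\le K_t/\lambda\}\big]\le\frac1\Delta\int_{-\infty}^{\ln(K_t/\lambda)}e^y\,dy=\frac{K_t}{\lambda\Delta}.$$
If $x_{t\ell}>K_t$, then $\psi_{k_t}(x_{t\ell})\le\lambda^{-1}x_{t\ell}e^{-x_{t\ell}/16}$. By (7), these scales contribute $O(1/\lambda)$. This is also $O(K_t/(\lambda\Delta))$, because $K_t\ge\Delta$.

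By (9), the terms $Bm_\ell/N$ sum to at most $B/(\lambda\Delta)$. Adding all contributions gives
$$\mathbb E\Sigma\lesssim\frac{B+T\ln\lambda}{\lambda\Delta}.\tag{11}$$

**Comparison.** We have $s\Delta\ge TM/(4h)\ge T/8$. Thus (10) and (11) give
$$B+T\ln\lambda\ge c\,T\lambda/\alpha^2$$
for an absolute constant $c>0$ that does not depend on $b_0$. Since $\alpha\le1$ and $\lambda\ge e^{b_0/4}$, we can fix $b_0$ so that $\ln\lambda\le c\lambda/(2\alpha^2)$. Then
$$B\gtrsim\frac{T\,e^{\Lambda/L}}{\varepsilon^2M^2}.\tag{12}$$
It remains to bound $L$. There are three cases.

- If $h=\lfloor\varepsilon_0/\varepsilon\rfloor$, then $h\ge1/(\gamma_1\varepsilon)$. So $L\le T+1+\lfloor\gamma_1\varepsilon T\rfloor$.
- If $h=\lceil M\rceil$ and $M=T$, then $L=T+1$.
- If $h=\lceil M\rceil$ and $M=b$, then $L\le(T+1)(1+1/b)$. So $\Lambda/L\ge b-1$.

In each case (12) gives $B\gtrsim TF_{\gamma_1}$. ∎

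### 3.4 Adaptive algorithms with any number of indices

**Proposition 10.** Every accurate algorithm has cost $B\gtrsim\varepsilon^{-2}+Q$.

*Proof.* **The term $\varepsilon^{-2}$.** For attention this is in [ZSPA]. We adapt their argument so that it also covers sum estimation.

Take the coins of Lemma 6 with $I=N$, $p=1/3$ and $\alpha=4800\varepsilon$. Put $w_i=1+Z_i$. Lemma 5 with $a=2N$ estimates $Z$ to within $800\varepsilon N=\alpha pI/2$ with probability at least $0.65$.

Simulate $\mathrm{Top}(k,S)$ by scanning $S$ in tie-breaking order until $k$ ones have been seen or $S$ is exhausted. The whole simulation, including Eval calls, reads at most $B$ distinct coins equal to one. Each newly read coin equals one with conditional probability at least $1/6$. Hence $\mathbb EY\le6B$.

Since $\varepsilon^2N\ge1$, Lemma 6 gives $0.65\le0.51+2\alpha\sqrt B$. So $B\gtrsim\varepsilon^{-2}$.

**The term $Q$.** Put $H=\lfloor\varepsilon^2Q/2\rfloor$. If $H<3$, then $Q<6\varepsilon^{-2}$ and we are done. Otherwise put $I=H\lceil\varepsilon^{-2}\rceil\le Q$. Since $2H\le\varepsilon^2Q\le2+\varepsilon^2\Lambda$, we have $(2H)^I\le e^\Lambda\le N$.

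Take $I$ coins with $p=1/H$ and $\alpha=2400\varepsilon$. Fix disjoint blocks of keys, where block $\ell\in[I]$ has $(2H)^{\ell-1}$ keys. Give each key in block $\ell$ the weight
$$\frac{1+HZ_\ell}{(2H)^{\ell-1}},$$
and give every remaining key the weight $1/n$.

Because $1+H<2H$, the order of the keys does not depend on the coins. Each retrieved key therefore requires reading at most one coin, so $Y\le B$.

Here $X=X_0+HZ$ with $X_0$ known, and $\mathbb EX\le2I+1\le3I$. Lemma 5 estimates $Z$ to within $1200\varepsilon I/H=\alpha pI/2$ with probability at least $0.65$. Since $\alpha^2pI\ge2400^2$, Lemma 6 gives
$$0.65\le0.51+\alpha\sqrt{2B/H}.$$
Hence $B\gtrsim H/\varepsilon^2\gtrsim Q$. ∎

### 3.5 Proof of the lower bounds in Theorem 1

Let $T\le\Lambda-1$. Proposition 9 gives $\mathrm{Na}\gtrsim TF_{\gamma_1}$. Applied to the semi-adaptive simulation of an adaptive algorithm, it gives $(T+1)\,\mathrm{Ad}\gtrsim TF_{\gamma_1}$. Together with Proposition 10, this yields $\mathrm{Ad}\gtrsim F_{\gamma_1}+Q$.

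For $T>\Lambda-1$, the lower bounds are Propositions 8 and 10. ∎

## References

- **[DLT]** N. Duffield, C. Lund, M. Thorup. Priority sampling for estimation of arbitrary subset sums. *J. ACM* 54(6), 2007.
- **[Fu]** B. Fu. On the complexity of approximate sum of sorted list. arXiv:1112.0520, 2011.
- **[HT]** D. G. Horvitz, D. J. Thompson. A generalization of sampling without replacement from a finite universe. *J. Amer. Statist. Assoc.* 47:663–685, 1952.
- **[IW]** P. Indyk, D. Woodruff. Optimal approximations of the frequency moments of data streams. *STOC*, 2005.
- **[Li]** R. Li. Certified sparse attention via perturbed retrieval. arXiv:2610.24991, 2026.
- **[MLE]** S. Mussmann, D. Levy, S. Ermon. Fast amortized inference and learning in log-linear models with randomly perturbed nearest neighbor search. *UAI*, 2017.
- **[M+]** S. Mussmann, M. S. Raje, K. Tumkur, O. Messoussi, C. Hachem, S. Jacob. Sum estimation via vector similarity search. arXiv:2601.11765, 2026.
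- **[ZSPA]** S. Zharkov, K. Singal, A. Padaki, A. Andoni. Attention via black-box vector search. arXiv:2610.10135, 2026.
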